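\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\agg}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}

\title{A short proof of the non-consistency of some Kriging sub-model aggregations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kriging with many observations is often made affordable by splitting the data into groups and combining the resulting predictors. Bachoc, Durrande, Rulli\`ere and Chevalier showed that a large class of combinations, whose weights depend on the prediction variances alone, can fail to converge although the observation points fill the domain. This article gives a short and self-contained proof of their theorem, with no additional assumption. The proof uses one informative group and one fixed compact set of prediction points, and it bounds the mean square error from below uniformly on that set. The consistency of nested Kriging is recovered in a few lines. Finally, the argument is carried over to arbitrary partitions, when the weights are non-negative, and to noisy observations.
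\end{abstract}

\section{Introduction}

Kriging predicts a Gaussian random field from its values at finitely many locations. It is a standard tool of spatial statistics \citep{stein} and of machine learning \citep{rw}.

Throughout, $Y$ is a zero-mean Gaussian process on a non-empty compact set $D\subset\R^d$, and its covariance function $k$ is continuous. The process is observed on a design $X=\{x_1,\dots,x_n\}\subset D$. With $|\cdot|$ the Euclidean norm, the fill distance of the design is
\[
h(X)=\sup_{x\in D}\ \min_{y\in X}|x-y|.
\]
In asymptotic statements, $X$ is row $n$ of a triangular array, and the index $n$ is left implicit.

The Kriging predictor $\E[Y(x)\mid Y(X)]$ solves an $n\times n$ linear system, which is too expensive for large $n$. Aggregation methods therefore split $X$ into groups $X_1,\dots,X_p$, compute the sub-models and their variances
\[
M_i(x)=\E[Y(x)\mid Y(X_i)],\qquad v_i(x)=\E\big[(Y(x)-M_i(x))^2\big],
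\]
and return a linear combination of the $M_i(x)$. Products of experts \citep{hinton,cao} and Bayesian committee machines \citep{tresp,deisenroth} compute the coefficients from the variances. Nested Kriging \citep{rulliere} also uses the covariances between sub-models.

The main theorem of \citet[Proposition~1]{bdrc} states that methods of the first kind can be inconsistent on a set of positive measure while $h(X)\to0$. Their Proposition~2 states that nested Kriging is consistent. Related negative results were obtained by \citet{liu}, for specific rules with noisy data, and by \citet{szabo}, in a white noise model. Neither covers the class of weights of \citet{bdrc}, whose proof appears to be the only one available for the full statement.

This article gives a simpler proof. The mechanism of the counter-example is due to \citet{bdrc}: most groups are placed in a remote ball, where their number makes the weight of the useful observations small. The simplification is to fix, once and for all, a compact set of positive measure that no observation point visits, and to give all the useful observations to one group. The lower bound then follows from compactness and one triangle inequality.

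The article is organized in the following way. Section~\ref{sec:free} states the theorem and compares the two proofs. Section~\ref{sec:nested} deals with nested Kriging, Sect.~\ref{sec:ext} gives two extensions, and Sect.~\ref{sec:concl} concludes. The proofs are in the appendices. Appendix~\ref{app:main} contains the whole proof of the theorem and uses no result from the works cited.

\section{Covariance-free aggregations}\label{sec:free}

Write $v_{prior}(x)=k(x,x)$. A covariance-free aggregation is a predictor
\begin{equation}\label{eq:agg}
M_\agg(x)=\sum_{i=1}^p\alpha_i(x)M_i(x),
\end{equation}
in which each real weight $\alpha_i(x)$ is a function of $v_1(x),\dots,v_p(x),v_{prior}(x)$. The class considered here is defined by the condition
\begin{equation}\label{eq:weights}
\alpha_i(x)\le\frac{a(v_i(x),v_{prior}(x))}{\sum_{l=1}^p b(v_l(x),v_{prior}(x))},
\end{equation}
required for all designs and partitions, wherever the right-hand side is defined. Here $a$ and $b$ are fixed continuous non-negative functions on $\Delta=\{(v,t):0<v\le t\}$, positive on $\mathring\Delta=\{(v,t):0<v<t\}$.

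For example, the product of experts and the Bayesian committee machine have the respective weights
\[
\frac{\beta_i/v_i}{\sum_l\beta_l/v_l}
\qquad\text{and}\qquad
\frac{\beta_i/v_i}{1/v_{prior}+\sum_l\beta_l\,(1/v_l-1/v_{prior})},
\]
where $\beta_i=\beta(v_i,v_{prior})$ and $\beta=1$. Their generalized and robust versions use $\beta(v,t)=\frac12\log(t/v)$. All four rules have non-negative weights. They satisfy \eqref{eq:weights} with $a=\beta/v$, and with $b=\beta/v$ for the products or $b=\beta\,(1/v-1/t)$ for the committee machines.

The theorem assumes the following property, due to \citet{vb}.

\begin{definition}\label{def:neb}
The process $Y$ has the no-empty-ball (NEB) property when, for each $x\in D$ and each sequence $(y_j)_{j\ge1}$ in $D$, the conditional variance of $Y(x)$ given $Y(y_1),\dots,Y(y_n)$ tends to zero if and only if $x$ lies in the closure of $\{y_j:j\ge1\}$.
\end{definition}

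\begin{proposition}[Non-consistency]\label{prop:main}
Suppose that $Y$ has the NEB property, that $k(x,y)>0$ for some pair of distinct interior points $x,y$ of $D$, and that the weights in \eqref{eq:agg} satisfy \eqref{eq:weights}. Let $1\le p_n\le n$ be any integers with $p_n\to\infty$ and $p_n/n\to0$.

Then there are designs $X$ of $n$ distinct points with $h(X)\to0$, partitions of them into $p_n$ groups whose sizes differ by at most one, a compact set $C\subset D$ of positive Lebesgue measure and a constant $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:main}
\inf_{x\in C}\E\big[(Y(x)-M_\agg(x))^2\big]\ge c.
\end{equation}
In particular, the mean square error tends to zero at no point of $C$, and
\begin{equation}\label{eq:int}
\liminf_{n\to\infty}\int_D\E\big[(Y(x)-M_\agg(x))^2\big]\,dx\ \ge\ c\vol(C)>0.
\end{equation}
\end{proposition}

The last sentence gives both conclusions of Proposition~1 in \citet{bdrc}. (If the weights are not measurable, \eqref{eq:int} holds for the lower integral.) The uniform bound \eqref{eq:main} and the free choice of $p_n$ are by-products.

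The proof, in Appendix~\ref{app:main}, can be summarized as follows. The first group receives the first $m$ terms of a dense sequence, and all the other observations lie in a ball $B$. The compact set $C$ avoids both $B$ and the sequence. For fixed $m$, the numerator in the bound \eqref{eq:weights} for $\alpha_1$ stays bounded on $C$, while the denominator grows with $p_n$. Thus $\alpha_1\le1/4$ on $C$, even if $m$ tends to infinity, provided it does so slowly. At least three quarters of $Y(x)$ must then be predicted from observations in $B$, and the NEB property prevents this from being done accurately.

\begin{remark}[Comparison with the original proof]
In \citet[Appendix~A]{bdrc}, the error is bounded on a set that changes with $n$, made of points at distance at least $\delta_n$ from the observations. That choice calls for a version of the NEB property that is uniform over locations and designs, a random construction of a dense sequence with prescribed separation, a ball-packing estimate for the volume of the moving set, and a dominated convergence argument to return to a fixed set. None of these four steps is needed here, and any dense sequence of distinct points can be used. The joint tuning of $\delta_n$, of $p_n$ and of the number of informative groups is replaced by the choice of the single integer $m$.
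\end{remark}

\begin{remark}[Sign of the weights]
Condition \eqref{eq:weights} allows arbitrarily negative weights. The original proof applies it to $|\alpha_i(x)|$, which is legitimate for the four rules above. The present proof uses the one-sided condition exactly as it is stated.
\end{remark}

\begin{remark}[Origin of the ingredients]
The set $C$ comes from the classical construction of a nowhere dense compact set of positive measure. It plays the role of the single fixed prediction point in the early form of the counter-example (2016 preprint of \citealp{rulliere}, quoted here from memory). The nearest-neighbor bound (P2) in Appendix~\ref{app:main} is standard; see the proof of Proposition~8 in \citet{vb}.
\end{remark}

\section{The nested Kriging predictor}\label{sec:nested}

The nested Kriging predictor $M_{NK}(x)$ of \citet{rulliere} is the orthogonal projection, in $L^2$, of $Y(x)$ on the span of $M_1(x),\dots,M_p(x)$. The positive counterpart of Proposition~\ref{prop:main} is the following result of \citet[Proposition~2]{bdrc}.

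\begin{proposition}[Consistency]\label{prop:nk}
Suppose that $\min_{y\in X}|x-y|\to0$ for every $x\in D$, and that the groups $X_1,\dots,X_{p_n}$, which may overlap, cover $X$. Then
\[
\sup_{x\in D}\E\big[(Y(x)-M_{NK}(x))^2\big]\to0.
\]
\end{proposition}

The proof is in Appendix~\ref{app:nk}. It follows the original one in reducing to the observation point $y$ nearest to $x$. Comparing with $Y(y)$ itself, rather than with $\E[Y(x)\mid Y(y)]$, removes the separate treatment of vanishing variances.

\section{Extensions of the non-consistency result}\label{sec:ext}

Small changes to the argument give the next two propositions, which are proved in Appendix~\ref{app:ext}.

\subsection{Choice of the groups}

In dimension one, \citet[Remark~6]{bdrc} note that their groups can be made of consecutive points, as a clustering algorithm would produce. For non-negative weights, the choice of the groups turns out to be irrelevant, in any dimension.

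\begin{proposition}[Non-consistency for all partitions]\label{prop:all}
In the setting of Proposition~\ref{prop:main}, suppose that the weights are non-negative. Then there are designs with $h(X)\to0$, a compact set $C$ of positive measure and $c>0$ such that, for all large $n$, \eqref{eq:main} holds for every partition of $X$ into $p_n$ non-empty groups.
\end{proposition}

\subsection{Noisy observations}

Suppose now that the $j$th observation is $Y(x_j)+\xi_j$. The errors $\xi_j$ are centered Gaussian variables, independent of each other and of $Y$, with variances at most $\bar\eta<\infty$. Let $M_i(x)$ and $v_i(x)$ be the conditional mean and variance of $Y(x)$ given the noisy observations of group $i$. The next statement contains Proposition~9 of \citet{bdrc}.

\begin{proposition}[Non-consistency with noise]\label{prop:noise}
Under the assumptions of Proposition~\ref{prop:main}, there are designs with $h(X)\to0$, partitions into $p_n$ groups and a compact set $C$ of positive measure with the following properties. For every $x\in C$, the number of points of $X_1$ in any given neighborhood of $x$ tends to infinity, and
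\[
\liminf_{n\to\infty}\E\big[(Y(x)-M_\agg(x))^2\big]>0,
\qquad
\lim_{n\to\infty}\E\big[(Y(x)-M_{NK}(x))^2\big]=0.
\]
\end{proposition}

\section{Concluding remarks}\label{sec:concl}

The non-consistency theorem of \citet{bdrc} has been reduced to a bound on one weight over one compact set. The same argument gives a uniform lower bound on the error, and it adapts to noise and, for non-negative weights, to all partitions. As in the original counter-example, the designs are very unevenly spread. Regular grids and uniformly sampled designs are not covered and would need a different argument.

\appendix

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

Write $\|Z\|=\E[Z^2]^{1/2}$, and let $\omega(r)$ be the supremum of $\|Y(x)-Y(y)\|$ over $x,y\in D$ with $|x-y|\le r$. Since $k$ is uniformly continuous, $\omega(r)\to0$ as $r\to0$. For a non-empty, at most countable set $S\subset D$, let $H_S$ be the linear span of $\{Y(y):y\in S\}$, and put
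\[
\sigma_S(x)=\inf_{Z\in H_S}\|Y(x)-Z\|.
\]
The sub-model $M_i(x)$ is the orthogonal projection of $Y(x)$ on $H_{X_i}$, so $v_i=\sigma_{X_i}^2$. Three properties follow from the definitions.
\begin{itemize}
\item[(P1)] $\sigma_S$ decreases when $S$ grows. It is continuous, because $|\sigma_S(x)-\sigma_S(y)|\le\|Y(x)-Y(y)\|$.
\item[(P2)] If $S$ is finite, then $\sigma_S(x)\le\omega(h(S))$: take $Z=Y(y)$ with $y\in S$ nearest to $x$.
\item[(P3)] Under the NEB property, $\sigma_S(x)>0$ for $x$ outside the closure of $S$. Indeed, if $(y_j)$ lists $S$, possibly with repetitions, the variances in Definition~\ref{def:neb} decrease to $\sigma_S(x)^2$.
\end{itemize}

\paragraph{Step 1: the design.}
By continuity of $k$, there are disjoint closed balls $A,B\subset D$ of positive radius with $k>0$ on $A\times B$. Let $(u_j)_{j\ge1}$ be any dense sequence of distinct points of $D$. Put $U_m=\{u_1,\dots,u_m\}$, with $U_0=\varnothing$, and let $W$ be the infinite set of those $u_j$ that lie in $B$. As $D$ is compact, $h(U_m)\to0$.

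For each $j$, remove from $A$ the open ball with center $u_j$ and volume $2^{-j-1}\vol(A)$. What remains is a compact set $C$ with $\vol(C)\ge\vol(A)/2$. It is disjoint from the closed set $U_m\cup B$, so (P1) and (P3) give
\[
s_m:=\min_{x\in C}\sigma_{U_m\cup W}(x)>0\qquad\text{for all }m\ge0.
\]
For an integer $1\le m\le n/p_n$, chosen in Step~2, let $X$ consist of $U_m$ and $n-m$ points of $W\setminus U_m$. Split $X$ into $p_n$ groups whose sizes differ by at most one, with $U_m\subset X_1$. All the other groups are then non-empty subsets of $W$.

\paragraph{Step 2: the weight of the first group.}
Let $\kappa=\max_{x\in D}k(x,x)$. One observation at $w\in B$ lowers the variance at $x\in A$ by $k(x,w)^2/k(w,w)$, and this quantity has a minimum $\gamma>0$ on $A\times B$. Hence, by (P1), for $x\in C$ and $i\ge2$,
\begin{equation}\label{eq:var}
s_m^2\le v_1(x)\le v_{prior}(x),
\qquad
s_0^2\le v_i(x)\le v_{prior}(x)-\gamma.
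\end{equation}
Define
\[
a_m=\max\{a(v,t):s_m^2\le v\le t\le\kappa\},
\qquad
b_0=\min\{b(v,t):s_0^2\le v\le t-\gamma,\ t\le\kappa\}.
\]
These extrema are taken over non-empty compact subsets of $\Delta$ and of $\mathring\Delta$, respectively. So $a_m<\infty$ and $b_0>0$, and neither depends on $n$. By \eqref{eq:weights} and \eqref{eq:var}, as soon as $p_n\ge2$,
\[
\alpha_1(x)\le\frac{a_m}{(p_n-1)\,b_0}\qquad\text{for all }x\in C.
\]
Take for $m=m_n$ the largest integer in $[1,n/p_n]$ for which this bound is at most $1/4$. Every fixed $m$ qualifies once $n$ is large, so $m_n$ exists for large $n$ and tends to infinity. (For the finitely many other $n$, take $m=1$.) Therefore $h(X)\le h(X_1)\le h(U_{m_n})\to0$.

\paragraph{Step 3: the error.}
By (P2), for all large $n$, the bound $\|Y(x)-M_1(x)\|\le s_0$ holds on the whole of $D$. Fix such an $n$ and $x\in C$. Write $\alpha=\alpha_1(x)\le1/4$ and $Z=\sum_{i\ge2}\alpha_i(x)M_i(x)\in H_W$. Then
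\[
Y(x)-M_\agg(x)=(1-\alpha)\Big(Y(x)-\frac{Z}{1-\alpha}\Big)+\alpha\,\big(Y(x)-M_1(x)\big).
\]
The first term has norm at least $(1-\alpha)\sigma_W(x)\ge(1-\alpha)s_0$, and the second has norm at most $|\alpha|s_0$. Since $\alpha+|\alpha|=2\max(\alpha,0)\le1/2$,
\[
\|Y(x)-M_\agg(x)\|\ge(1-\alpha-|\alpha|)\,s_0\ge s_0/2.
\]
This is \eqref{eq:main} with $c=s_0^2/4$, and integrating over $C$ gives \eqref{eq:int}. \qed

\section{Proof of Proposition~\ref{prop:nk}}\label{app:nk}

Given $r>0$, cover $D$ by finitely many balls of radius $r$ centered in $D$. For large $n$, each center is within $r$ of $X$, so $h(X)\le2r$. Thus $h(X)\to0$. For $x\in D$, let $y$ be a nearest point of $X$ and let $X_i$ be a group containing $y$. Since $M_{NK}(x)$ and $M_i(x)$ are orthogonal projections,
\[
\|Y(x)-M_{NK}(x)\|\le\|Y(x)-M_i(x)\|\le\|Y(x)-Y(y)\|\le\omega(h(X)).
\]
The last bound does not depend on $x$ and tends to zero. \qed

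\section{Proofs in Sect.~\ref{sec:ext}}\label{app:ext}

The notation is that of Appendix~\ref{app:main}.

\begin{proof}[Proof of Proposition~\ref{prop:all}]
For $1\le m<p_n$, let $X$ again consist of $U_m$ and $n-m$ points of $W\setminus U_m$. Given any partition, let $I$ index the groups that meet $U_m$; there are at most $m$ of them. The bounds on $v_1$ in \eqref{eq:var} hold for every $v_i$ with $i\in I$, and the other bounds in \eqref{eq:var} hold for $i\notin I$. The weights are non-negative and $\|M_i(x)\|\le\sqrt\kappa$, so for $x\in C$,
\[
\Big\|\sum_{i\in I}\alpha_i(x)M_i(x)\Big\|\le\frac{m\,a_m\sqrt\kappa}{(p_n-m)\,b_0}.
\]
Let $m_n$ be the largest $m<p_n$ for which the right-hand side is at most $s_0/2$. It does not depend on the partition. As in Step~2, it exists for large $n$ and tends to infinity, so $h(X)\to0$. The sum over $i\notin I$ belongs to $H_W$, hence is at distance at least $s_0$ from $Y(x)$. It follows that $\|Y(x)-M_\agg(x)\|\ge s_0/2$.
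\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Enlarge each space $H_S$ by the span of all the $\xi_j$. The errors are orthogonal to $Y$, so $\sigma_S$ is unchanged. Since $M_i(x)$ belongs to the enlarged space $H_{X_i}$, the lower bounds in \eqref{eq:var} persist. The upper bounds hold once $k(w,w)$ is replaced by $k(w,w)+\bar\eta$ in the definition of $\gamma$. Steps~1 and~2 thus give $m_n\to\infty$, $h(X)\to0$, and $\alpha_1\le1/4$ on $C$ for large $n$.

Fix $x\in C$, $r>0$ and an integer $N\ge1$. As $x$ lies in the ball $A$, infinitely many $u_j$ are within $r$ of $x$. For large $n$, the group $X_1\supset U_{m_n}$ contains $N$ of them. Comparing $M_1(x)$ with the average of these $N$ observations gives
\[
\|Y(x)-M_1(x)\|\le\omega(r)+\sqrt{\bar\eta/N}.
\]
Since $r$ and $N$ are arbitrary, $\|Y(x)-M_1(x)\|\to0$. Step~3 therefore applies at $x$ and yields $\|Y(x)-M_\agg(x)\|\ge s_0/2$ for large $n$. Finally, $\|Y(x)-M_{NK}(x)\|\le\|Y(x)-M_1(x)\|\to0$.
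\end{proof}

\end{document}
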